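\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\hSI}{\widehat{\mathsf{SI}}_{n,m}}
\newcommand{\oSI}{\mathsf{SI}^{\circ}_{n,m}}
\newcommand{\KL}{\mathsf{D}_{\mathsf{KL}}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

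\title{Minimax Estimation of Sliced Mutual Information:\\ Parametric Rates without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known guarantees for estimating sliced mutual information (SMI) are governed by the hardest one-dimensional projection, and reach the parametric rate only for smooth densities. We show that the typical projection is what matters. One tuning-free estimator, using $n$ samples and $m$ slices, has error $O(m^{-1/2}+n^{-1/2})$ whenever the data have $q$ moments and small-ball exponent $a$ with $3/a+2/q<1$. No density is required, and the constant does not involve the ambient dimension. If $3/a+2/q>1$, no estimator has this rate, and we find the minimax exponent. Over the generalized Lipschitz balls in which SMI was first studied, the estimator is parametric for every smoothness $s>0$ once both dimensions are at least three, whereas the earlier bound needs $s=2$. We determine the minimax rate over these balls up to logarithms, except at low smoothness when one dimension equals two and the norm index exceeds two.
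\end{abstract}

\section{Introduction}

Sliced mutual information (SMI) measures the dependence between $X\in\RR^{d_x}$ and $Y\in\RR^{d_y}$ by
\begin{equation}\label{eq:smi}
\SI(X;Y):=\mathsf I(\Theta^\intercal X;\Phi^\intercal Y\,|\,\Theta,\Phi),
\end{equation}
where $\Theta,\Phi$ are independent uniform unit vectors and $\mathsf I$ is mutual information (MI). Goldfeld and Greenewald \cite{GG} introduced it because of its statistical scalability. Their Theorem~1 bounds the error of a scalar MI estimator averaged over $m$ random slices by
\begin{equation}\label{eq:old}
\frac{M}{2\sqrt m}+\delta(n).
\end{equation}
Here $M$ bounds the MI of \emph{every} slice and $\delta(n)$ bounds the estimation error on \emph{every} slice. For densities of smoothness $s\le2$, the entropy estimator of \cite{HJWW} then gives the rate $m^{-1/2}+n^{-s/(s+2)}$, up to logarithms.

The closest subsequent work is \cite{GGNR}. It replaces $M$ by a constant involving Fisher information and keeps the worst-slice term $\delta(n)$. It also obtains the parametric rate with a neural estimator, for compactly supported densities whose logarithm has four bounded derivatives. These results leave open how much regularity is really needed, and what the optimal rate is when the parametric one fails.

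\subsection{Contributions}

We replace both worst-case quantities in \eqref{eq:old} by averages over slices. The resulting bound (Proposition~\ref{prop:spec}) involves only the tails of the projections and their mean power spectrum.

Its first consequence is a dimension-free guarantee (Theorem~\ref{thm:main}) that asks only for moments and for independent data points to be rarely close. A lower bound shows that its exponent is optimal for all $a>1$ and $q>0$. In particular, if the two marginals have intrinsic dimension above six and enough moments, then SMI is estimable at the parametric rate under \emph{every} coupling, and six cannot be lowered. In the parametric regime we also give a central limit theorem and a version of the estimator based on convex programming.

The second consequence concerns the Lipschitz balls of \cite{GG} (Theorem~\ref{thm:lip}). For $s<2$, the exponent $s/(s+2)$ is suboptimal unless $d_x=d_y=1$. The rate improves with dimension, and is parametric for all $s>0$ when $d_x,d_y\ge3$.

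Several ingredients are classical. Typical projections are known to be smoother than the projected measure, both in tomography \cite{Nat} and in geometric measure theory \cite{PS,Mat}. Radon regularity was recently used for the quadrature of sliced Wasserstein distances in \cite{DDS}. Estimating information by a universal code follows \cite{Rya,Suz}, and bounding its redundancy by approximation error plus description length follows \cite{BC,YB}. Our lower bounds use the moment matching method of \cite{WY,HJWW}. The additional difficulty here is that perturbations overlap after projection and could cancel. We resolve it with priors whose entropy gap has the same sign on every background.

\section{Preliminaries and Background}

We write $\|\cdot\|$ for the Euclidean norm, $x_+=\max(x,0)$, and $\TT=[-\frac12,\frac12)$ for the torus. Logarithms are natural and $n\ge3$. The pair $(X',Y')$ is an independent copy of $(X,Y)$. Positive constants $c,C$ may change between lines and depend only on the parameters listed in the relevant statement. The minimax risk over a class $\cF$ is
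\[
\cR_n(\cF):=\inf_{\hat T}\sup_{P_{X,Y}\in\cF}\EE\big|\hat T-\SI(X;Y)\big|,
\]
where $\hat T$ ranges over all (possibly randomized) estimators based on $n$ i.i.d.\ samples.

\paragraph{Slices.} MI is invariant under rescaling, so \eqref{eq:smi} is unchanged if $\Theta,\Phi$ are standard Gaussian vectors. We call these two choices of $\omega=(\Theta,\Phi)$ \emph{unit} and \emph{Gaussian} slices. The Gaussian form shows that SMI is also unchanged by padding $X$ or $Y$ with zero coordinates. Put $(U,V)=(\Theta^\intercal X,\Phi^\intercal Y)$. When $(U,V)$ has a density $g_\omega$ given $\omega$, with marginals $g_{\omega,1},g_{\omega,2}$, set
\[
\imath(\omega,X,Y):=\log\frac{g_\omega(U,V)}{g_{\omega,1}(U)g_{\omega,2}(V)},\qquad\text{so that}\quad \EE[\imath]=\SI(X;Y).
\]

\paragraph{Lipschitz balls.} As in \cite{GG,HJWW}, for $s>0$ and $p\in[2,\infty)$, the class $\Lip_{s,p,d}(L)$ consists of the densities $f$ supported in $[0,1]^d$ with
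\[
\|f\|_p+\sup_{t>0}t^{-s}\sup_{\|h\|\le t}\big\|\Delta_h^{\lceil s\rceil}f\big\|_p\le L .
\]
Here $\Delta_h^r$ is the $r$th symmetric difference with step $h$, and norms are over $\RR^d$.

\section{Optimal Estimation of Sliced Mutual Information}

\subsection{Estimation}

On each slice we compare the cost of compressing the projected samples jointly and separately. Let $\cB_0=\{0\}$ and $\cB_j=\{i\in\ZZ:2^{j-1}\le|i|<2^j\}$ for $j\ge1$. The blocks $\cB_{jk}=\cB_j\times\cB_k$ have $2^{j+k}$ elements and partition $\ZZ^2$. The functions $e_\xi(z)=\cos(2\pi\xi^\intercal z)+\sin(2\pi\xi^\intercal z)$, $\xi\in\ZZ^2$, form an orthonormal basis of $L^2(\TT^2)$. Let $\rho$ be the law on $\ZZ$ with $\rho(0)=1-\frac1{2n}$ and $\rho(i)=3/(2\pi^2ni^2)$ for $i\neq0$.

Define a prior $\Pi$ on a countable set of densities by drawing, independently:
\begin{itemize}
\item integers $R,\ell\ge1$, each taking the value $i$ with probability proportional to $i^{-2}$;
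\item an (a.s.\ finite) set $\Lambda$ that contains each pair $(j,k)$ independently with probability $\exp(-2^{j+k})$;
\item integers $z_\xi$, each taking the value $z$ with probability proportional to $(1+|z|)^{-2}$.
\end{itemize}
These determine a density $\bar\gamma$ on $\TT^2$ and a density $\gamma$ on $\RR^2$ through
\begin{equation}\label{eq:code}
\begin{gathered}
F=\frac{\sqrt\ell}{n}\sum_{(j,k)\in\Lambda}\sum_{\xi\in\cB_{jk}}z_\xi e_\xi,\qquad \bar\gamma\propto F_++\frac\ell n,\\
\gamma\big(R(i+u),R(i'+v)\big)=R^{-2}\rho(i)\rho(i')\bar\gamma(u,v),\qquad i,i'\in\ZZ,\quad u,v\in\TT .
\end{gathered}
\end{equation}
Let $Q(u^n,v^n)=\sum_\gamma\Pi(\gamma)\prod_{i\le n}\gamma(u_i,v_i)$, with marginals $Q_1(u^n)$ and $Q_2(v^n)$. Given i.i.d.\ slices $\omega_j=(\Theta_j,\Phi_j)$ independent of the data, set
\begin{equation}\label{eq:est}
\hat{\mathsf I}(u^n,v^n):=\frac1n\log\frac{Q(u^n,v^n)}{Q_1(u^n)Q_2(v^n)},\qquad
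\hSI:=\frac1m\sum_{j=1}^m\hat{\mathsf I}\big((\Theta_j^\intercal X_i)_{i\le n},(\Phi_j^\intercal Y_i)_{i\le n}\big).
\end{equation}
This is the Monte Carlo scheme of \cite{GG} with a particular scalar estimator. It uses no knowledge of the distribution class.

\subsection{Non-asymptotic performance guarantees}

We compare \eqref{eq:est} with the unbiased oracle $\oSI:=\frac1{nm}\sum_{i,j}\imath(\omega_j,X_i,Y_i)$. Define the mean power spectrum of the slices by
\[
S(t,t'):=\EE\Big|\EE\big[e^{2\pi\mathrm i(tU+t'V)}\,\big|\,\omega\big]\Big|^2.
\]
For an integer $R\ge1$, its block averages and their counting function are
\[
b_{jk}:=\Big(2^{-j-k}\sum_{\xi\in\cB_{jk}}S(\xi/R)\Big)^{1/2}\le1,\qquad N_R(t):=\sum_{(j,k):\,b_{jk}>t}2^{j+k}.
\]
Tails are measured by $\tau_R:=\sum_{W\in\{U,V\}}\EE\big[\log(28nW^2/R^2)\mathbf 1_{\{|W|\ge R/2\}}\big]$.

\begin{proposition}[Spectral bound]\label{prop:spec}
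Use either type of slices. Suppose that for some $R$ and some $a>1$, $A\ge1$, $\kappa\in\{0,1\}$,
\begin{equation}\label{eq:count}
N_R(t)\le A\,t^{-2/a}\log^\kappa(e+1/t),\qquad t>0.
\end{equation}
Then almost every slice has a density, and with $C$ depending only on $a$,
\[
\EE\big|\hSI-\oSI\big|\le C\Big((A\log^\kappa n)^{\frac a{a+1}}\,n^{-\frac{a-1}{a+1}}+\frac{\log R}n+\tau_R\Big).
\]
Moreover, $\EE[\imath^2]\le C\big(A+\EE\log^2(2+|U|+|V|)\big)$.
\end{proposition}

Appendix~\ref{app:spec} contains the proof. Condition \eqref{eq:count} follows from a simple geometric assumption.

\begin{definition}[Small-ball class]
For $a>1$, $q>0$ and $K\ge1$, let $\cC_{a,q}(K)$ be the set of laws on $\RR^{d_x}\times\RR^{d_y}$ with $\EE\|X\|^q\le K$, $\EE\|Y\|^q\le K$ and
\begin{equation}\label{eq:ball}
\PP\big(\|X-X'\|\le r,\ \|Y-Y'\|\le r'\big)\le K(r\wedge1)^a(r'\wedge1)^a,\qquad r,r'>0.
\end{equation}
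\end{definition}

\begin{theorem}[Dimension-free minimax rate]\label{thm:main}
Let $\beta:=\dfrac{a-1}{a+1+2a/q}$. With Gaussian slices, for all $d_x,d_y,m\ge1$,
\begin{equation}\label{eq:main}
\sup_{\cC_{a,q}(K)}\EE\big|\SI(X;Y)-\hSI\big|\le C\big(m^{-1/2}+n^{-1/2}+n^{-\beta}\log n\big),
\end{equation}
where $C$ depends only on $a,q,K$. Conversely, there are $c,K_0,n_0$ depending only on $a,q$ such that, if $d_x,d_y>a$, $K\ge K_0$ and $n\ge n_0$,
\begin{equation}\label{eq:mainlow}
\cR_n\big(\cC_{a,q}(K)\big)\ge c\big(n^{-1/2}+(n\log n)^{-\beta}\big).
\end{equation}
In particular, the error is $O(m^{-1/2}+n^{-1/2})$ if $3/a+2/q<1$, and the rate $n^{-1/2}$ is unattainable if $3/a+2/q>1$.
\end{theorem}

The upper bound is proved in Appendix~\ref{app:main} and the lower bound in Appendix~\ref{app:low}, together with the next two corollaries.

\begin{corollary}[Arbitrary dependence]\label{cor:marg}
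Fix $\alpha>2$. Consider all laws with $\EE\|X\|^q,\EE\|Y\|^q\le K$ and
\[
\PP(\|X-X'\|\le r)\le Kr^\alpha,\qquad \PP(\|Y-Y'\|\le r)\le Kr^\alpha,\qquad r>0.
\]
Over this class, \eqref{eq:main} holds with $a=\alpha/2$, and so does \eqref{eq:mainlow} if $d_x,d_y>\alpha$. The rate is therefore parametric if $6/\alpha+2/q<1$, and is not if $6/\alpha+2/q>1$.
\end{corollary}

\begin{corollary}[Limit distribution]\label{cor:clt}
Let $P_{X,Y}\in\cC_{a,q}(K)$ with $3/a+2/q<1$. If $n\to\infty$ and $n/m\to\lambda<\infty$, then
\[
\sqrt n\big(\hSI-\SI(X;Y)\big)\ \xrightarrow{d}\ \mathcal N\big(0,\ \mathsf{var}(\EE[\imath|X,Y])+\lambda\,\mathsf{var}(\EE[\imath|\omega])\big).
\]
If $X$ and $Y$ are independent, then $\EE|\hSI|\le Cn^{-\beta}\log n=o(n^{-1/2})$ for every $m$.
\end{corollary}

\begin{example}[Gaussian marginals]
Let $X\sim\mathcal N(0,\mathrm I_{d_x}/d_x)$ and $Y\sim\mathcal N(0,\mathrm I_{d_y}/d_y)$ be coupled in any way, with $d_x,d_y\ge7$. The moments of $\chi^2_d/d$ of orders $-13/4$ and $15$ are bounded uniformly in $d\ge7$. Corollary~\ref{cor:marg} with $\alpha=13/2$ and $q=30$ thus gives the error $C(m^{-1/2}+n^{-1/2})$ with an absolute constant. After rescaling, this covers the experiment with overlapping coordinates and $d=10$ in \cite[Section~4.1]{GG}. There $M=\infty$ and no joint density exists, so the bounds of \cite{GG,GGNR} do not apply.
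\end{example}

\begin{remark}[Densities without smoothness]
By Young's inequality, a compactly supported $L^2$ density satisfies \eqref{eq:ball} with $a=d_x\wedge d_y$. For $d_x,d_y\ge4$, the parametric rate of \cite[Theorem~2]{GGNR} for SMI is therefore attainable with no derivatives and no lower bound on the density.
\end{remark}

\begin{remark}[Computation]
We do not claim that $Q$ can be evaluated efficiently. When $a,q$ are known and $3/a+2/q<1$, Appendix~\ref{app:conv} replaces it by convex programs of size polynomial in $n$, keeping the parametric rate and the limit distribution.
\end{remark}

\subsection{Minimax rates over Lipschitz balls}

Let $d=d_x+d_y$ and
\[
\sigma_p:=\min\Big\{s+\Big(1-\frac1p\Big)(d_x\wedge d_y-1),\ \ \frac s2+\Big(1-\frac1p\Big)\frac{d-2}2\Big\}.
\]

\begin{theorem}[Lipschitz balls]\label{thm:lip}
Let $s>0$ and $p\in[2,\infty)$. Set $\kappa=1$ if $2s=|d_x-d_y|$ and $\kappa=0$ otherwise. With unit slices,
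\[
\sup_{\Lip_{s,p,d}(L)}\EE\big|\SI(X;Y)-\hSI\big|\le C\Big(m^{-1/2}+n^{-1/2}+n^{-\frac{\sigma_2}{1+\sigma_2}}\log^\kappa n\Big).
\]
Conversely, for $L\ge L_0$ and $n\ge n_0$,
\[
\cR_n\big(\Lip_{s,p,d}(L)\big)\ge c\Big(n^{-1/2}+(n\log n)^{-\frac{\sigma_p}{1+\sigma_p}}\Big).
\]
The constants depend only on $s,p,d_x,d_y$, and $C$ also on $L$.
\end{theorem}

Appendices~\ref{app:lip} and~\ref{app:low} contain the proof. If $p=2$, or if neither dimension equals $2$, then $\sigma_p\wedge1=\sigma_2\wedge1$, so the two bounds agree up to logarithms. They also agree up to logarithms whenever $\sigma_2\ge1$, which means $s\ge s^\star$ for the following thresholds.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$(d_x,d_y)$, in either order & $(1,1)$ & $(1,2)$ & $(1,\ge3)$ & $(2,2)$ & $(2,\ge3)$ & $(\ge3,\ge3)$\\
\midrule
$s^\star$ & $2$ & $3/2$ & $1$ & $1$ & $1/2$ & $0$\\
\bottomrule
\end{tabular}
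\end{center}
For $s>s^\star$ and every $p$, the minimax risk is exactly of order $n^{-1/2}$.

\begin{remark}[Average versus worst slice]
We have $\sigma_2>s/2$ unless $d_x=d_y=1$. In that case SMI is classic MI, and \cite{HJWW} attains our lower bound for $s\le2$. In all other dimensions Theorem~\ref{thm:lip} improves \cite[Corollary~2]{GG} by a power of $n$ for $s<2$, and removes its logarithm for $s=2$. No choice of scalar estimator in \eqref{eq:old} gives this polynomial gain, because the slice along two coordinate axes is as hard as the case $d_x=d_y=1$.
\end{remark}

\section{Summary and Concluding Remarks}

Slicing helps estimation in two ways: it lowers the dimension, and it turns the discarded dimensions into smoothness. Using the second effect, we found the minimax exponent under moment and small-ball conditions, with dimension-free constants, and showed that smoothness is unnecessary in moderate dimension. All bounds concern absolute error, and SMI itself may be small in high dimension \cite{GGNR}.

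Two questions remain open. Outside the parametric regime, and at some points of its boundary, our bounds differ by a power of $\log n$. For Lipschitz balls with $p>2$, $s<s^\star$ and one dimension equal to $2$, the exponents in Theorem~\ref{thm:lip} can also differ.

\begin{thebibliography}{99}
\bibitem{GG} Z. Goldfeld and K. Greenewald. Sliced mutual information: A scalable measure of statistical dependence. \emph{NeurIPS}, 2021. arXiv:2110.05279.
\bibitem{HJWW} Y. Han, J. Jiao, T. Weissman, and Y. Wu. Optimal rates of entropy estimation over Lipschitz balls. \emph{Ann. Statist.}, 48, 2020.
\bibitem{GGNR} Z. Goldfeld, K. Greenewald, T. Nuradha, and G. Reeves. $k$-sliced mutual information: A quantitative study of scalability with dimension. \emph{NeurIPS}, 2022. arXiv:2206.08526.
\bibitem{Nat} F. Natterer. \emph{The Mathematics of Computerized Tomography}. Wiley, 1986.
\bibitem{PS} Y. Peres and W. Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.}, 102, 2000.
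\bibitem{Mat} P. Mattila. Hausdorff dimension, projections, and the Fourier transform. \emph{Publ. Mat.}, 48, 2004.
\bibitem{DDS} A. Douzal, A. Dieuleveut, and E. Scornet. Computationally efficient minimax estimation of sliced Wasserstein distances. arXiv:2612.26989, 2026.
\bibitem{Rya} B. Ryabko. Compression-based methods for nonparametric prediction and estimation of some characteristics of time series. \emph{IEEE Trans. Inf. Theory}, 55, 2009.
\bibitem{Suz} J. Suzuki. An estimator of mutual information and its application to independence testing. \emph{Entropy}, 18, 2016.
\bibitem{BC} A. R. Barron and T. M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inf. Theory}, 37, 1991.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 27, 1999.
\bibitem{WY} Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inf. Theory}, 62, 2016.
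\bibitem{KL} J. Kuelbs and W. V. Li. Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.}, 116, 1993.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:spec}}\label{app:spec}

We use the standard fact that no code is much shorter than the true one.

\begin{lemma}\label{lem:code}
Let $Z$ have density $G$, and let $\tilde Q>0$ satisfy $\int\tilde Q\le e^{u}$ with $u\ge0$. Then $D=\log(G(Z)/\tilde Q(Z))$ satisfies $\EE|D|\le\EE D+2u+2$.
\end{lemma}
\begin{proof}
Since $\EE e^{-D}\le e^u$, we have $\PP(-D>u+t)\le e^{-t}$, so $\EE(-D)_+\le u+1$. Now use $|D|=D+2(-D)_+$.
\end{proof}

\paragraph{Existence of densities.} Let $c_\xi=\EE[e_\xi((U,V)/R)|\omega]$. Then $\EE[c_\xi^2+c_{-\xi}^2]=2S(\xi/R)$, and so $\EE\sum_{\xi\in\cB_{jk}}c_\xi^2=2^{j+k}b_{jk}^2$. As $a>1$,
\begin{equation}\label{eq:L2}
\EE\sum_\xi c_\xi^2=\int_0^12tN_R(t)\dd t\le CA .
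\end{equation}
For almost every $\omega$, the law of $(U,V)/R$ modulo $\ZZ^2$ therefore has a density $\bar g_\omega=\sum c_\xi e_\xi\in L^2(\TT^2)$. Hence $g_\omega$ exists.

\paragraph{Reduction to redundancy.} Apply Lemma~\ref{lem:code} with $u=0$ to $Q$, $Q_1$ and $Q_2$, given $\omega$. By data processing, the two marginal divergences are at most the joint one. Also $Q\ge\Pi(\gamma)\gamma^{\otimes n}$ for every $\gamma$. Thus, for any choice of $\gamma=\gamma_\omega$,
\begin{equation}\label{eq:red}
\EE\big|\hSI-\oSI\big|\le\frac3n\Big(\EE\,\KL(g_\omega^{\otimes n}\|Q)+2\Big)
\le3\,\EE\,\KL(g_\omega\|\gamma)+\frac3n\Big(\EE\log\frac1{\Pi(\gamma)}+2\Big).
\end{equation}
In \eqref{eq:code}, take the given $R$ and
\[
\ell=\big\lceil(A\log^\kappa n)^{\frac a{a+1}}n^{\frac2{a+1}}\big\rceil,\qquad \eps=\frac\ell n,\qquad\delta=\frac{\sqrt\ell}n,\qquad\Lambda=\{(j,k):b_{jk}>\delta\}.
\]
Let $z_\xi$ be an integer nearest to $c_\xi/\delta$. Since $\delta\ge1/n$, these choices give $A\delta^{-2/a}\log^\kappa(e+1/\delta)\le C\ell$.

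\paragraph{Description length.} By Jensen's inequality, the average of $\log(1+|z_\xi|)$ over $\omega$ and $\xi\in\cB_{jk}$ is at most $\log(2+b_{jk}/\delta)$. The set $\Lambda$ has prior probability at least $c\,e^{-N_R(\delta)}$. Hence
\begin{align*}
\EE\log\frac1{\Pi(\gamma)}&\le C+2\log(R\ell)+C\sum_{(j,k)\in\Lambda}2^{j+k}\Big(1+\log\frac{b_{jk}}\delta\Big)\\
&=C+2\log(R\ell)+C\Big(N_R(\delta)+\int_\delta^\infty N_R(t)\frac{\dd t}t\Big)\le C(\ell+\log R).
\end{align*}

\paragraph{Approximation.} By Parseval's identity and \eqref{eq:count},
\[
\EE\|\bar g_\omega-F\|_2^2\le\sum_{j,k}2^{j+k}(b_{jk}\wedge\delta)^2=\int_0^\delta2tN_R(t)\dd t\le C\delta^2\ell=C\eps^2 .
\]
Put $w=F_++\eps$. Since $\bar g_\omega\ge0$, we have $|\bar g_\omega-w|\le|\bar g_\omega-F|+\eps$. Using $\log x\le x-1$ twice,
\begin{equation}\label{eq:chi}
\KL(\bar g_\omega\|\bar\gamma)=\int\bar g_\omega\log\frac{\bar g_\omega}w+\log\int w\le\int\frac{(\bar g_\omega-w)^2}w\le\frac2\eps\|\bar g_\omega-F\|_2^2+2\eps .
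\end{equation}
Let $I,I'$ be the integers with $(U/R-I,V/R-I')\in\TT^2$. The chain rule and the nonnegativity of discrete conditional entropy give
\begin{equation}\label{eq:unwrap}
\EE\,\KL(g_\omega\|\gamma)\le\EE\,\KL(\bar g_\omega\|\bar\gamma)+\EE\log\frac1{\rho(I)\rho(I')}\le\EE\,\KL(\bar g_\omega\|\bar\gamma)+\frac2n+\tau_R .
\end{equation}
The last step uses $-\log\rho(0)\le1/n$ and, when $I\ne0$, the bounds $1/\rho(I)\le7nI^2$ and $|I|\le2|U|/R$. So $\EE\,\KL(g_\omega\|\gamma)\le C\eps+\tau_R$. Substituting in \eqref{eq:red} proves the first claim.

\paragraph{Second moment.} Let $G$ be one of $g_\omega,g_{\omega,1},g_{\omega,2}$, and let $Z$ be the corresponding variable $(U,V)$, $U$ or $V$. A density is bounded by its periodization, and the marginals of $\bar g_\omega$ have $L^2$ norm at most $\|\bar g_\omega\|_2$. Hence \eqref{eq:L2} gives $\EE G(Z)\le CA$. If $w$ is the product Cauchy density, then $\EE[w(Z)/G(Z)]\le1$. The claim follows from
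\[
|\log G|\le(\log G)_++\big(\log(w/G)\big)_++\log(1/w)
\]
and $(\log x)_+^2\le x$. \qed

\subsection{Proofs of the upper bounds in Theorem \ref{thm:main} and its corollaries}\label{app:main}

Write the squared modulus in $S$ using an independent copy, and integrate out the Gaussian directions:
\[
S(t,t')=\EE\exp\big(-2\pi^2t^2\|X-X'\|^2-2\pi^2t'^2\|Y-Y'\|^2\big).
\]
This is the probability that $2\pi^2t^2\|X-X'\|^2\le E$ and $2\pi^2t'^2\|Y-Y'\|^2\le E'$, for independent standard exponentials $E,E'$. Applying \eqref{eq:ball} given $E,E'$ yields
\begin{equation}\label{eq:decay}
S(t,t')\le C(1+|t|)^{-a}(1+|t'|)^{-a}.
\end{equation}
So $b_{jk}>t$ forces $t<1$ and $(1\vee2^j/R)(1\vee2^k/R)\le H:=Ct^{-2/a}$. Summing first over $k$,
\[
N_R(t)\le2RH\sum_{j:\,2^j\le RH}(2^j\wedge R)\le CR^2t^{-2/a}\log(e+1/t).
\]
Thus \eqref{eq:count} holds for every $R$, with $A=CR^2$ and $\kappa=1$.

Given $X$, the variable $U$ is $\mathcal N(0,\|X\|^2)$, and similarly for $V$. Hence $\EE|U|^q+\EE|V|^q\le C$, which gives $\tau_R\le CR^{-q}\log n$. Take $R=\lceil n^{\beta/q}\rceil$ in Proposition~\ref{prop:spec}. Since $a-1-2a\beta/q=(a+1)\beta$, we obtain
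\begin{equation}\label{eq:rem}
\EE\big|\hSI-\oSI\big|\le Cn^{-\beta}\log n .
\end{equation}
Taking $R=1$ instead gives $\EE[\imath^2]\le C$.

Write $\imath=\SI+\imath_1+\imath_2+\imath_3$, with $\imath_1=\EE[\imath|X,Y]-\SI$ and $\imath_2=\EE[\imath|\omega]-\SI$. Then
\begin{equation}\label{eq:hoef}
\oSI-\SI=\frac1n\sum_i\imath_1(X_i,Y_i)+\frac1m\sum_j\imath_2(\omega_j)+\frac1{nm}\sum_{i,j}\imath_3(\omega_j,X_i,Y_i).
\end{equation}
All summands are centered and mutually orthogonal. Therefore $\mathsf{var}(\oSI)\le(1/n+1/m)\EE[\imath^2]$, and \eqref{eq:main} follows.

For Corollary~\ref{cor:marg}, the Cauchy--Schwarz inequality gives \eqref{eq:ball} with $a=\alpha/2$. For Corollary~\ref{cor:clt}, we have $\beta>1/2$, so \eqref{eq:rem} and the last term of \eqref{eq:hoef} are $o(n^{-1/2})$ in $L^1$. The classical central limit theorem applies to the other two terms, which are independent. If $X,Y$ are independent, then $\imath=0$ and \eqref{eq:rem} gives the last claim. \qed

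\subsection{Proof of the upper bound in Theorem \ref{thm:lip}}\label{app:lip}

Let $f\in\Lip_{s,p,d}(L)$ and $r=\lceil s\rceil$. Take $R=\lceil3\sqrt d\rceil$, so that $\tau_R=0$. Bounded support and $p\ge2$ give $\|f\|_2\le C$ and $\|\Delta_h^rf\|_2\le C\|h\|^s$ for $\|h\|\le1$. The Fourier multiplier of $\Delta_h^r$ has modulus $|2\sin(\pi h^\intercal\zeta)|^r$. Its mean square over $\|h\|\le1/T$ is at least $c$ when $\|\zeta\|\ge T$. By Plancherel's theorem,
\begin{equation}\label{eq:tail}
\int_{\|\zeta\|\ge T}|\hat f(\zeta)|^2\dd\zeta\le C(1+T)^{-2s},\qquad T\ge0.
\end{equation}

Let $\mu_{jk}$ be the sum over $\xi\in\cB_{jk}$ of the laws of $(\xi_1\Theta,\xi_2\Phi)/R$. Then $2^{j+k}b_{jk}^2=\int|\hat f|^2\dd\mu_{jk}$. A unit ball in $\RR^{d_x}$ meets $O(R)$ of the spheres of radius $|\xi_1|/R$, $\xi_1\in\cB_j$, and covers a fraction at most $C2^{-j(d_x-1)}$ of each. The same holds in $\RR^{d_y}$. So every unit ball in $\RR^d$ has $\mu_{jk}$-mass at most $C2^{-j(d_x-1)-k(d_y-1)}$.

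Fix a smooth compactly supported $\eta$ equal to $1$ on $[0,1]^d$. Then $\hat f=\hat f*\hat\eta$, so $|\hat f|^2\le C|\hat f|^2*|\hat\eta|$. As $\hat\eta$ decays faster than any power,
\[
\int|\hat f|^2\dd\mu_{jk}\le C2^{-j(d_x-1)-k(d_y-1)}\int|\hat f(\zeta)|^2\big(1+\mathrm{dist}(\zeta,\mathrm{supp}\,\mu_{jk})\big)^{-2s}\dd\zeta .
\]
For $(j,k)\ne(0,0)$, the support lies in $\{\|\zeta\|\ge2T\}$ with $T=2^{j\vee k}/(4R)$. Splitting the last integral at $\|\zeta\|=T$ and using \eqref{eq:tail}, we get for all $j,k$
\[
b_{jk}^2\le C2^{-E_{jk}},\qquad E_{jk}:=jd_x+kd_y+2s(j\vee k).
\]

Assume by symmetry that $d_x\le d_y$. Put $s_0=(d_y-d_x)/2$ and $a=2\sigma_2+1=\min\{d_x+2s,\ d/2+s\}>1$. Then
\[
E_{jk}\ge a(j+k)+|s-s_0|\,u_{jk},\qquad u_{jk}:=\begin{cases}|j-k|,&s\ge s_0,\\ k,&s<s_0.\end{cases}
\]
For each integer $u\ge0$, the blocks with $u_{jk}=u$ contribute at most $Ct^{-2/a}2^{-|s-s_0|u/a}$ to $N_R(t)$, by summing a geometric series. Only $u\le C\log(e+1/t)$ contribute. Summing over $u$ proves \eqref{eq:count} with $A=C$ and the stated $\kappa$. Since $(a-1)/(a+1)=\sigma_2/(1+\sigma_2)$, Proposition~\ref{prop:spec} and \eqref{eq:hoef} complete the proof. \qed

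\subsection{Proofs of the lower bounds}\label{app:low}

By zero padding, it suffices to prove \eqref{eq:mainlow} for $d_x=d_y=\lfloor a\rfloor+1$, and its version in Corollary~\ref{cor:marg} for $d_x=d_y=\lfloor2a\rfloor+1$. Constants below may therefore depend on the dimensions. For these two results we take $p=2$.

\paragraph{The parametric term.} Let $P_1$ have a smooth density supported in $[0,1]^d$ under which $X,Y$ are dependent. Let $P_0$ be the product of its marginals, and $P_t=(1-t)P_0+tP_1$. These laws belong to each of our classes when $K$ or $L$ is large. The marginals do not depend on $t$, so $\SI(P_t)$ is convex in $t$. It vanishes at $0$, and it is positive at $1/2$ because SMI vanishes only under independence \cite[Proposition~1]{GG}. Hence $\SI(P_{1/2+t})-\SI(P_{1/2})\ge ct$, while $\chi^2(P_{1/2+t}\|P_{1/2})\le4t^2$. Le Cam's two-point method with $t=1/(4\sqrt n)$ gives $\cR_n\ge cn^{-1/2}$.

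\paragraph{Two priors.} Write $\psi(x)=x\log x$.

\begin{lemma}[Moment matching with a signed gap]\label{lem:prior}
For every integer $J\ge1$ there are laws $\nu_+,\nu_-$ on $[c,J^2]$ with equal moments up to order $J$ and with $p$th moments at most $C$, such that
\[
\Gamma(b):=\int\psi(b+w)\,(\nu_+-\nu_-)(\mathrm dw),\qquad b\ge0,
\]
is decreasing and satisfies $0<\Gamma_0(b)\le\Gamma(b)\le C/b$. Here $c$, $C$ and the function $\Gamma_0$ depend only on $p$.
\end{lemma}
\begin{proof}
Let $r=\lceil p\rceil+2$, and expand in partial fractions
\[
G(t):=\prod_{i=2}^{r+1}\frac1{t+1/i}\prod_{j=1}^J\frac1{1+t/j^2}=\sum_w\frac{\lambda_w}{t+w}.
\]
Since $G(t)=O(t^{-J-r})$ at infinity, $\sum_w\lambda_ww^k=0$ for $0\le k\le J$. At the nodes $w=1/i$ we have $1\le|\lambda_w|\le C$. For the other nodes,
\[
\prod_{i\le J,\,i\ne j}\Big|1-\frac{j^2}{i^2}\Big|=\frac{(J-j)!\,(J+j)!}{2(J!)^2}\ge\frac12,
\]
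so $|\lambda_{j^2}|\le2^{r+1}j^{2-2r}$. The positive and negative parts of $\sum_w\lambda_w\delta_w$ thus have a common mass $Z\in[1/2,C]$ and bounded $p$th moments. Normalize them to obtain $\nu_\pm$.

The identity $\psi(x)=\int_0^\infty\big(\frac x{1+t}-1+\frac t{x+t}\big)\dd t$ gives
\[
\Gamma(b)=\frac1Z\int_0^\infty tG(b+t)\dd t .
\]
The remaining claims follow because $G$ is decreasing and $(1+t)^{-r}e^{-2t}\le G(t)\le Ct^{-3}$ for $t>0$.
\end{proof}

\paragraph{Random bumps.} In each of $\RR^{d_x}$ and $\RR^{d_y}$, fix a smooth radial density that is positive exactly on the open unit ball. Let $\sK_{x,h}$ be this law scaled by $h$ and centered at $x$. All unit projections of $\sK_{0,1}$ have the same continuous density, which is positive on $(-1,1)$. Let $o=(10,0,\dots,0)$ in either space.

Take parameters $\eps,\mu,h_x,h_y,1/R\in[n^{-C},1]$ and $N=\lceil1/(h_xh_y)\rceil$ such that, as $n\to\infty$,
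\begin{equation}\label{eq:cond}
\eps\to0,\qquad\mu\le\tfrac12,\qquad\eps(h_x\vee h_y)=o(\mu),\qquad N\ge n^c,\qquad N\ge100\,n\eps\log N .
\end{equation}
Apply Lemma~\ref{lem:prior} with $J=\lceil2\log N\rceil$, and let $\bar w$ be the common mean of $\nu_\pm$. Under $\PP_\pm$, draw independent $W_i\sim\nu_\pm$ and $x_i,y_i\sim\sK_{0,1}$ for $i\le N$, and set
\begin{equation}\label{eq:M}
\begin{split}
\sM={}&(1-\mu-\eps\bar w)\,\sK_{o,1/R}\otimes\sK_{o,1/R}+\frac\mu2\big(\sK_{0,3}\otimes\sK_{o,1}+\sK_{o,1}\otimes\sK_{0,3}\big)\\
&+\frac\eps N\sum_{i=1}^NW_i\,\sK_{x_i,h_x}\otimes\sK_{y_i,h_y}.
\end{split}
\end{equation}
The second term hides the bumps in the marginals of a slice but leaves them visible in its joint density. The total mass is $|\sM|=1+O_\PP(\eps/\sqrt N)$.

\begin{lemma}\label{lem:low}
Assume \eqref{eq:cond}. If $\sM/|\sM|\in\cF$ with probability at least $0.9$ under both $\PP_\pm$, then $\cR_n(\cF)\ge c\eps$ for large $n$. The same holds if $\sM$ is first translated and dilated deterministically.
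\end{lemma}
\begin{proof}
The last assertion follows from the invariance of SMI. Use unit slices, let $g,g_1,g_2$ be the projected densities of $\sM$, and put
\[
T=\EE_\omega\Big[\int\psi(g)-\int\psi(g_1)-\int\psi(g_2)\Big].
\]
Then $\SI(\sM/|\sM|)=T/|\sM|+\log|\sM|$.

\emph{Separation.} Fix $\omega$, and switch the law of $W_i$ from $\nu_-$ to $\nu_+$ one index at a time. At step $i$ write $g=b_i+W_ik_i$, where $k_i$ is the projected $i$th bump, of mass $\eps/N$. Since the means of $\nu_\pm$ agree,
\begin{equation}\label{eq:hybrid}
\EE_+\int\psi(g)-\EE_-\int\psi(g)=\sum_{i=1}^N\EE\int_{\{k_i>0\}}k_i\,\Gamma(b_i/k_i).
\end{equation}
This is nonnegative for every $\omega$.

With probability at least $c$, the first coordinates of $\Theta$ and $\Phi$ are both at least $1/2$. For such $\omega$, the first two terms of \eqref{eq:M} project outside $[-2,2]^2$. The projected centers have bounded density, so $\EE[b_i(z)|x_i,y_i]\le C\eps$ on this square. On the other hand, $k_i\ge c\eps$ on a rectangle of area $h_xh_y$ inside it. By Markov's inequality, at each point of that rectangle $b_i/k_i\le C$ with conditional probability at least $1/2$. Hence \eqref{eq:hybrid} is at least $cN\eps h_xh_y\ge c\eps$ for these $\omega$.

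Identity \eqref{eq:hybrid} also holds for $g_1$, with one-dimensional $b_i,k_i$. Now $b_i\ge c\mu$ on $[-2,2]$ for every $\omega$, because of $\sK_{0,3}$. Since $\Gamma(b)\le C/b$, the difference is at most
\[
\frac C\mu\sum_i\EE\int k_i^2\le\frac{C\eps^2}{\mu Nh_x}\le\frac{C\eps^2h_y}\mu=o(\eps).
\]
The same argument applies to $g_2$. Therefore $\EE_+T-\EE_-T\ge c_1\eps$ for some $c_1>0$ and all large $n$.

\emph{Concentration.} All projected densities are bounded by $n^C$ and supported in a fixed set, so $|T|\le C\log n$. Convexity gives
\[
\psi(k)\le\psi(b+k)-\psi(b)\le k\big(1+\log(b+k)\big).
\]
Consequently, removing or inserting one bump changes $T$ by at most $C\eps J^2\log n/N$. By the Efron--Stein inequality, $\mathsf{var}_\pm(T)\le C\eps^2\log^6n/N=o(\eps^2)$. It follows that $\SI(\sM/|\sM|)=\EE_\pm T+o_\PP(\eps)$ under $\PP_\pm$.

\emph{Indistinguishability.} Consider a Poisson process with intensity $2n\sM$. The $i$th bump contributes $\mathsf{Poi}(\tau W_i)$ points, where $\tau=2n\eps/N$. Given these counts and the centers, the process has the same law under both priors. Expand the Poisson probabilities in powers of $\tau W_i$. Terms of degree at most $J$ cancel, so the total variation distance between the two laws of the process is at most
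\[
N\sum_{j>J}\frac{(2\tau J^2)^j}{j!}\le N\sum_{j>J}(2e\tau J)^j\le Ne^{-J}\le\frac1N .
\]
Here $2e\tau J\le1/e$ by \eqref{eq:cond}.

With probability $1-o(1)$ the process has at least $n$ points. Given $\sM$, a random choice of $n$ of them is an i.i.d.\ sample from $\sM/|\sM|$. Suppose an estimator had risk at most $c_1\eps/100$ on $\cF$. Comparing it with $(\EE_+T+\EE_-T)/2$ would identify the prior with error probability at most $0.14+o(1)$ under each. This contradicts the total variation bound.
\end{proof}

\paragraph{Lipschitz balls.} Take $R=1$ and $\mu=1/2$. Let $h=h_x\wedge h_y$ and $v=h_x^{d_x}h_y^{d_y}$, so that $Nv\le2$. Let $B$ be the density of the last term in \eqref{eq:M}. For fixed $z$, put $\zeta_i=W_i$ if $z$ lies in the $i$th bump and $\zeta_i=0$ otherwise. Then $\EE\zeta_i+\EE\zeta_i^p\le Cv$. Rosenthal's inequality for independent nonnegative variables gives
\[
\EE\Big(\sum_i\zeta_i\Big)^p\le C\Big(\sum_i\EE\zeta_i^p+\Big(\sum_i\EE\zeta_i\Big)^p\Big)\le CNv .
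\]
For $j\in\{0,\lceil s\rceil\}$ we have $\|\nabla^jB(z)\|\le C\eps(Nv)^{-1}h^{-j}\sum_i\zeta_i$. Choose
\[
\eps=h^s\big(h_x^{d_x-1}h_y^{d_y-1}\big)^{1-1/p}\le h^s(Nv)^{1-1/p}.
\]
By Markov's inequality, with probability at least $0.95$ we have $\|\nabla^jB\|_p\le Ch^{s-j}$ for both values of $j$. On this event,
\[
\|\Delta_u^{\lceil s\rceil}B\|_p\le Ch^s\min\{1,(\|u\|/h)^{\lceil s\rceil}\}\le C\|u\|^s .
\]
The other terms of \eqref{eq:M} are fixed smooth densities with bounded weights. After a fixed translation and dilation into $[0,1]^d$, the law $\sM/|\sM|$ thus lies in $\Lip_{s,p,d}(L_0)$ with probability at least $0.9$.

One of the choices $(h_x,h_y)=(t,1)$, $(1,t)$, $(\sqrt t,\sqrt t)$ gives $\eps=t^{\sigma_p}$, with $N=\lceil1/t\rceil$. Then \eqref{eq:cond} holds for $t=c(n\log n)^{-1/(1+\sigma_p)}$ with $c$ small. Lemma~\ref{lem:low} gives the lower bound in Theorem~\ref{thm:lip}.

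\paragraph{Small-ball classes.} Take
\[
\eps=\mu=c(n\log n)^{-\beta},\qquad R=\eps^{-1/q},\qquad h_x=h_y=h=(\eps R^{-a})^{1/(a-1)} .
\]
Then $h^{-2}=\eps^{1-1/\beta}$, so \eqref{eq:cond} holds for $c$ small. Map $\sM$ by $(x,y)\mapsto R(x-o,y-o)$. The first term of \eqref{eq:M} becomes a multiple of $\sK_{0,1}\otimes\sK_{0,1}$. The rest has expected mass $O(\eps)$ and lies within distance $CR$ of the origin. So the expected $q$th moments are at most $C(1+\eps R^q)\le C$.

For $a_1,a_2\ge0$ with $a_1+a_2=2a$, $a_1<d_x$ and $a_2<d_y$, consider the energy of the mapped measure,
\[
\mathcal E=\iint(1\wedge\|x-x'\|)^{-a_1}(1\wedge\|y-y'\|)^{-a_2}\dd\sM(x,y)\dd\sM(x',y').
\]
By independence, $\EE\mathcal E$ is at most the energy of $\EE\sM$ plus the expected self-energies of the $N$ bumps. The former is bounded, since $\EE\sM$ is a mixture of product laws whose factors have bounded densities. The bumps have radius $Rh$, and $(Rh)^a=\eps h\le1$. Their total contribution is therefore at most $C\eps^2N^{-1}(Rh)^{-2a}\le C$.

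With probability at least $0.9$, the moments and the required energies of $\sM/|\sM|$ are thus at most some $K_0$. By Markov's inequality, the energy with $(a_1,a_2)=(a,a)$ yields \eqref{eq:ball}. The energies with $(2a,0)$ and $(0,2a)$ yield the conditions of Corollary~\ref{cor:marg}. Lemma~\ref{lem:low} proves both lower bounds. \qed

\section{A Convex Version of the SMI Estimator}\label{app:conv}

Assume $3/a+2/q<1$. Put $\eps=n^{-\beta}$, $R=\eps^{-1/q}$ and $H=(R/\eps)^{2/(a-1)}$, so that
\[
R^2H=n\eps,\qquad R^2H^{1-a}=\eps^2 .
\]
Let $w_\xi=(1+|\xi_1|/R)(1+|\xi_2|/R)$ and $\lambda_\xi=H^{-1}w_\xi^{1-a}$. Consider the polynomials $F=1+\sum_{0<\|\xi\|_\infty\le n}F_\xi e_\xi$ that are nonnegative on the grid $n^{-4}\ZZ^2$, and define
\[
\mathsf L(u^n,v^n)=\max_F\Big\{\sum_{i=1}^n\log F_+(u_i/R,v_i/R)-\mathsf{pen}(F)\Big\},\qquad\mathsf{pen}(F)=\sum_\xi\frac{F_\xi^2}{2\lambda_\xi}.
\]
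This is a concave maximization with polynomially many variables and linear constraints. Define $\mathsf L_1(u^n)$ and $\mathsf L_2(v^n)$ by restricting to $\xi_2=0$ and $\xi_1=0$, respectively.

\begin{proposition}[Convex estimator]
Use $\hat{\mathsf I}=(\mathsf L-\mathsf L_1-\mathsf L_2)/n$ in \eqref{eq:est}, with Gaussian slices and each maximum computed to additive accuracy one. Uniformly over $\cC_{a,q}(K)$,
\[
\EE|\hSI-\oSI|\le Cn^{-\beta}\log^2n=o(n^{-1/2}),
\]
where $C$ depends only on $a,q,K$. Hence the error is at most $C(m^{-1/2}+n^{-1/2})$, and the limit distribution in Corollary~\ref{cor:clt} is unchanged.
\end{proposition}
\begin{proof}
Let $\tilde Q=e^{\mathsf L}\prod_iR^{-2}\rho(I_i)\rho(I_i')$, with the indices defined as in \eqref{eq:unwrap}, and define $\tilde Q_1,\tilde Q_2$ analogously. Then $n\hat{\mathsf I}=\log(\tilde Q/\tilde Q_1\tilde Q_2)+O(1)$. By Lemma~\ref{lem:code}, it suffices to bound both $\EE\log(g_\omega^{\otimes n}/\tilde Q)$ and $\log\int\tilde Q$ by $Cn\eps\log^2n$. The marginal cases follow by restricting all frequency sums to an axis.

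For the first bound, let $F$ be the product Fej\'er mean of $\bar g_\omega$ of degree $n$, which is a density. By \eqref{eq:decay}, $a>3$ and $R^2\le n\eps$,
\begin{align*}
\EE\|\bar g_\omega-F\|_2^2&\le\frac C{n^2}\sum_\xi\|\xi\|^2w_\xi^{-a}\le\frac{CR^4}{n^2}\le C\eps^2,\\
\EE\,\mathsf{pen}(F)&\le CH\sum_{\|\xi\|_\infty\le n}w_\xi^{-1}\le Cn\eps\log^2n .
\end{align*}
The polynomial $(F+\eps)/(1+\eps)$ is feasible and has no larger penalty. Now apply \eqref{eq:chi} and \eqref{eq:unwrap}, with $\tau_R\le C\eps\log n$.

For the second bound we use a Gaussian shift, as in \cite{KL}. Let $\zeta=\sum_{0<\|\xi\|_\infty\le n}\zeta_\xi e_\xi$ with independent $\zeta_\xi\sim\mathcal N(0,\lambda_\xi)$. For $t\ge1$, at most $CR^2t\log(2t)$ frequencies have $w_\xi\le t$. The part of $\zeta$ with $w_\xi>H$ therefore has pointwise variance at most $C\eps^2\log n$. By Bernstein's inequality for trigonometric polynomials, its sup norm is at most twice its largest modulus on a grid of $Cn^2$ points. So it is at most $C\eps\log n$ with probability at least $1/2$. There are at most $Cn\eps\log n$ other coefficients, and each lies in $[-1/n,1/n]$ with probability at least $c/n$. Thus, for $\eps'=C\eps\log n$ with $C$ large,
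\[
p_0:=\PP(\|\zeta\|_\infty\le\eps')\ge\exp(-Cn\eps\log^2n).
\]

Let $F$ be any feasible polynomial. Exact quadrature on the grid gives $|F_\xi|\le\sqrt2$. Hence $\|\nabla F\|_\infty\le Cn^3$, and $F\ge-C/n\ge-\eps'$ everywhere. A change of Gaussian measure and the symmetry of the sup-norm ball give
\[
\PP(\|1+\zeta-F\|_\infty\le\eps')\ge e^{-\mathsf{pen}(F)}p_0 .
\]
On this event $G:=1+2\eps'+\zeta\ge F_+$. Maximizing over $F$,
\[
e^{\mathsf L(u^n,v^n)}\le\frac1{p_0}\,\EE_\zeta\Big[\mathbf 1_{\{G\ge0\text{ on }\TT^2\}}\prod_{i=1}^nG(u_i/R,v_i/R)\Big].
\]
Since $\int_{\TT^2}G=1+2\eps'$, integrating gives $\int\tilde Q\le(1+2\eps')^n/p_0\le\exp(Cn\eps\log^2n)$. The final assertions follow from \eqref{eq:hoef}.
\end{proof}

\end{document}
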